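# A direct proof of the Tanaka–Yu bound on binary collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Yu proved that each binary collision of a weak critical point of the weak-force $N$-body action in $\mathbb R^d$ contributes at least $(d-2)\,i(\alpha)$ to its Morse index. We give a short, self-contained proof. It uses no blow-up, no limiting equation, no Sturm theory and no regularity theory for collision solutions. The negative directions are written down explicitly along the approximating solutions.

## 1. Introduction

Fix $0<\alpha<2$, $d\ge3$ and masses $m_1,\dots,m_N>0$. Let $\mathcal X=\{q\in(\mathbb R^d)^N:\sum_a m_aq_a=0\}$. For $\varepsilon\ge0$ and $q\in H^1([T_1,T_2],\mathcal X)$ put

$$
G_\varepsilon(x)=|x|^{-\alpha}+\varepsilon|x|^{-2},\qquad
\mathcal A^\varepsilon(q)=\int_{T_1}^{T_2}\Big(\frac12\sum_a m_a|\dot q_a|^2+\sum_{a<b}m_am_b\,G_\varepsilon(q_a-q_b)\Big)dt .
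$$

A *critical point* of $\mathcal A^\varepsilon$ is a collision-free solution of

$$
\ddot q_a=\sum_{b\ne a}m_b\nabla G_\varepsilon(q_a-q_b).
$$

Its index $\operatorname{ind}q$ is the largest dimension of a subspace of $H^1_0([T_1,T_2],\mathcal X)$ on which $d^2\mathcal A^\varepsilon(q)$ is negative definite.

Following [Y], a path $q$ with $\mathcal A^0(q)<\infty$ is a *weak critical point* if there are positive numbers $\varepsilon_n\to0$ and critical points $q^n$ of $\mathcal A^{\varepsilon_n}$ such that $\mathcal A^{\varepsilon_n}(q^n)$ is bounded and $q^n\to q$ uniformly and weakly in $H^1$. Call such a sequence *admissible*. The Morse index of $q$ is

$$
m^-(q)=\inf\ \liminf_{n\to\infty}\ \operatorname{ind}q^n,
$$

where the infimum is over admissible sequences.

A *binary collision* is a time $t\in(T_1,T_2)$ together with a pair $\{i,j\}$ such that $q_i(t)=q_j(t)$ and no third body is at that point. Let $\mathcal B(q)\le\infty$ be the number of binary collisions. Simultaneous ones are counted separately.

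**Theorem 1** (Yu [Y, Theorem 1.2]). *Every weak critical point $q$ satisfies*

$$
(d-2)\,i(\alpha)\,\mathcal B(q)\le m^-(q),\qquad i(\alpha)=\max\Big\{k\in\mathbb Z:\ k<\frac2{2-\alpha}\Big\}.
$$

*In particular, $q$ has no binary collision if $m^-(q)<(d-2)i(\alpha)$.*

### Previous work

Tanaka [T1, T2, T3] proved bounds of this kind for a particle attracted to a singular centre. Yu extended them to $N$ bodies by an argument in four stages.

1. He shows that $q$ is a generalized solution with continuous cluster energies. A result of Ferrario and Terracini [FT] then shows that binary collisions are isolated.
2. He rescales $q^n$ at the distance $\delta_n$ of closest approach. There are two different rescalings, according as $\varepsilon_n/\delta_n^{2-\alpha}$ has a finite or an infinite limit. In each case he extracts an entire solution of a limiting equation.
3. He quotes Tanaka's Sturm-comparison estimates for the indices of these limiting solutions.
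4. He transfers the negative directions back to $q^n$.

The related work known to me rests on the same method. Boscaggin, Dambrosio and Terracini [BDT] use Tanaka's blow-up for the $N$-centre problem. Sakaguchi [S] applies Yu's theorem to choreographies. Hu, Portaluri and Wu [HPW, Theorem C] show, for $\alpha=1$, that the index of $q$ away from collisions can be added to the left side. They take the contribution of each collision from Tanaka and Yu.

### What is new

The contribution of this paper is the proof, which needs none of the four stages and quotes nothing beyond calculus. It rests on two computations along the approximating solutions themselves.

- Near closest approach, the direction of the colliding pair sweeps an angle of at least $2\pi/(2-\alpha)-o(1)$. This follows from one first-order inequality, (4), which holds for every value of $\varepsilon_n/\delta_n^{2-\alpha}$.
- An exact identity, (6), reduces the second variation in angular directions to the form $\int(|w'|^2-|w|^2)\,d\theta$, up to negligible errors. Its negative directions are sines.

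Sections 2 and 3 contain the whole proof. Section 4 is not needed for Theorem 1. It records two extensions and gives a short proof of Yu's second theorem, on the direction of collision.

The idea that variations normal to the orbital plane detect the swept angle is Tanaka's. Angular variations were used for collision solutions by Barutello and Secchi [BS]. Step 2 below is an inequality version of the classical quadrature for the angle of a zero-energy orbit (see, for example, [ST]). Step 3 uses Jacobi's substitution, and the resulting form is the index form of a great circle. The energy bound in Step 1 is a reduced form of an estimate in [Y, Proposition 2.1].

## 2. One close encounter

Let $V_n(x)=W_n(|x|)$, where $W_n\in C^2(0,\infty)$ and, for some fixed $c_0>0$,

$$
r\mapsto r^\alpha W_n(r)\ \text{ is nonincreasing and at least } c_0. \tag{1}
$$

The case we need is $V_n=MG_{\varepsilon_n}$ with a constant $M>0$.

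**Proposition 2.** *Let $I$ be a compact interval and let $x_n\in C^2(I,\mathbb R^d\setminus\{0\})$ solve $\ddot x_n=\nabla V_n(x_n)+f_n(t)$. Assume that*

**(a)** *the quantities $\sup_I|f_n|$ and $\int_I\big(\frac12|\dot x_n|^2+V_n(x_n)\big)dt$ are bounded;*

**(b)** *$\min_I|x_n|\to0$, while $|x_n|$ stays bounded away from $0$ at the endpoints of $I$.*

*Fix $K\ge0$. Then, for all large $n$, the form*

$$
Q_n(\phi)=\int_I\Big(|\dot\phi|^2+D^2V_n(x_n)[\phi,\phi]+K|\phi|^2\Big)dt
$$

*is negative definite on a subspace of $H_0^1(I,\mathbb R^d)$ of dimension $(d-2)i(\alpha)$.*

**Proof.** We drop the index $n$. Constants $C$ do not depend on $n$, and every $o(1)$ is uniform in time as $n\to\infty$. Write $x=r\omega$ with $r=|x|$. Put $k=i(\alpha)$ and $\beta=1-\alpha/2$. Since $k<1/\beta$, we can fix $\ell$ with

$$
\frac{k\pi}2<\ell<\frac{\pi}{2\beta}.
$$

**Step 1: energy and angular momentum.** The energy $h=\frac12|\dot x|^2-W(r)$ satisfies $\dot h=\langle f,\dot x\rangle$. By (a),

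$$
\sup_I|h|\le\frac1{|I|}\int_I|h|\,dt+\int_I|\dot h|\,dt\le C .
$$

Let $\delta=r(\tau)$ be the minimum of $r$ on $I$, and let $J=[\tau-\delta,\tau+\delta]$. By (a) and Cauchy–Schwarz, $r\le\delta+C\sqrt\delta=o(1)$ on $J\cap I$. So, by (b), $J$ lies in the interior of $I$ for large $n$. By (1), $W(r)\to\infty$ uniformly on $J$. Since $h$ is bounded,

$$
|\dot x|^2=(2+o(1))\,W(r)\quad\text{on }J,\qquad v:=|\dot x(\tau)|\to\infty. \tag{2}
$$

Let $a\wedge b$ denote the linear map $z\mapsto\langle b,z\rangle a-\langle a,z\rangle b$. The angular momentum $\Lambda=x\wedge\dot x=r^2\,\omega\wedge\dot\omega$ has operator norm $L=r^2|\dot\omega|$. Since $\dot r(\tau)=0$, we have $L_0:=L(\tau)=\delta v$. The derivative $\dot\Lambda=x\wedge f$ is bounded on $J$. Hence

$$
\|\Lambda-\Lambda(\tau)\|\le C\delta=o(L_0),\qquad L=(1+o(1))L_0\quad\text{on }J. \tag{3}
$$

**Step 2: the direction sweeps an angle $2\ell$.** Let $\theta(t)=\int_\tau^t|\dot\omega|\,ds$. On $J$ we have $\dot\theta=L/r^2>0$, so we may use $\theta$ as a parameter. A prime denotes $d/d\theta$. From $|\dot x|^2=\dot\theta^2(r^2+r'^2)$, then (2) and (3), and finally (1) with $r\ge\delta$, we get

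$$
1+\Big(\frac{r'}r\Big)^2=\frac{r^2|\dot x|^2}{L^2}
=(1+o(1))\frac{r^2W(r)}{\delta^2W(\delta)}
\le c^2\Big(\frac r\delta\Big)^{2\beta}\quad\text{on }J, \tag{4}
$$

where $c=c_n>1$ and $c_n\to1$.

Set $y=c^{-1}(\delta/r)^\beta\in(0,1)$. Then (4) says that $|y'|\le\beta\sqrt{1-y^2}$, that is, $|(\arccos y)'|\le\beta$. Therefore

$$
\arccos y\le\arccos(1/c)+\beta|\theta|. \tag{5}
$$

Since $\beta\ell<\pi/2$, this bounds $y$ away from $0$ at all points of $J$ where $|\theta|\le\ell$. At those points $r\le C\delta$, and so $\dot\theta=L/r^2\ge v/(C\delta)$.

If $|\theta|\le\ell$ held throughout $[\tau,\tau+\delta]$ or throughout $[\tau-\delta,\tau]$, integration would give $\ell\ge v/C$. This is false for large $n$. Thus $\theta$ maps a subinterval $J_0\subset J$ diffeomorphically onto $[-\ell,\ell]$.

**Step 3: the second variation in angular directions.** Let $w(\theta)$ be a $C^1$ vector function on $[-\ell,\ell]$ with $w\perp\omega$ and $w(\pm\ell)=0$. Put $\phi=rw$ on $J_0$ and $\phi=0$ elsewhere. Writing $W_r=dW/dr$, we have

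$$
\begin{aligned}
|\dot\phi|^2&=r^2|\dot w|^2-r\ddot r\,|w|^2+\tfrac{d}{dt}\big(r\dot r|w|^2\big),\\
D^2V(x)[\phi,\phi]&=rW_r\,|w|^2,\\
\ddot r&=r\dot\theta^2+W_r+\langle f,\omega\rangle .
\end{aligned}
$$

The second line uses $\phi\perp x$. The third is the radial component of the equation of motion. When we substitute these into $Q$, the singular term $W_r$ cancels. Since $r^2\dot\theta^2\,dt=L\,d\theta$, we obtain

$$
Q(rw)=\int_{-\ell}^{\ell}L\,\big(|w'|^2-|w|^2\big)\,d\theta+\int_{J_0}\big(Kr^2-\langle f,x\rangle\big)|w|^2\,dt. \tag{6}
$$

The last integral has absolute value at most $C\delta\sup|w|^2=o(L_0)\sup|w|^2$.

**Step 4: the test functions.** The space $E=\{x(\tau),\dot x(\tau)\}^\perp$ has dimension $d-2$. For $e\in E$ we have

$$
\Lambda(\tau)e=0,\qquad \Lambda e=L\big(\langle\omega',e\rangle\omega-\langle\omega,e\rangle\omega'\big).
$$

Since $\omega$ and $\omega'$ are orthonormal, (3) gives

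$$
|\langle\omega,e\rangle|+|\langle\omega',e\rangle|\le o(1)\,|e|\qquad\text{on }J,\text{ uniformly for }e\in E. \tag{7}
$$

Consider the $(d-2)k$-dimensional space of functions

$$
u(\theta)=\sum_{\nu=1}^k e_\nu\sin\frac{\nu\pi(\theta+\ell)}{2\ell},\qquad e_1,\dots,e_k\in E,
$$

and put $w=u-\langle u,\omega\rangle\omega$. This $w$ satisfies the conditions of Step 3.

Normalize $\int_{-\ell}^\ell|u|^2d\theta=1$. Then $u$ and $u'$ take values in $E$ and are bounded by a constant depending only on $k$ and $\ell$. By (7), both $w-u$ and

$$
w'-u'=-\big(\langle u',\omega\rangle+\langle u,\omega'\rangle\big)\omega-\langle u,\omega\rangle\omega'
$$

are $o(1)$, uniformly in $u$. So (3) and (6) give, for large $n$ and every normalized $u$,

$$
\frac{Q(rw)}{L_0}=\int_{-\ell}^\ell\big(|u'|^2-|u|^2\big)d\theta+o(1)\le\Big(\frac{k\pi}{2\ell}\Big)^2-1+o(1)<0 .
$$

Hence the linear map $u\mapsto rw$ is injective, and $Q$ is negative definite on its image. ∎

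## 3. Proof of Theorem 1

Fix an admissible sequence $q^n$ and any finite set $P$ of binary collisions of $q$. Since $\mathcal A^0(q)<\infty$, the collision times of $q$ form a null set. We can therefore choose, for each $p\in P$, a compact interval $I_p\subset(T_1,T_2)$ with the time of $p$ in its interior, such that:

- $q$ is collision-free at the endpoints of $I_p$;
- on $I_p$, neither body of $p$ meets a third body;
- two of these intervals are equal if the collision times are equal, and disjoint otherwise.

By uniform convergence, for large $n$ the distances in $q^n$ from the two bodies of $p$ to all other bodies are bounded below on $I_p$ by a positive constant.

Let $\{i,j\}$ be the pair of $p$. Put $M_p=m_i+m_j$ and $\mu_p=m_im_j/M_p$. The relative position $x_n=q^n_i-q^n_j$ satisfies

$$
\ddot x_n=M_p\nabla G_{\varepsilon_n}(x_n)+f_n,\qquad
f_n=\sum_{a\ne i,j}m_a\big(\nabla G_{\varepsilon_n}(q_i^n-q_a^n)-\nabla G_{\varepsilon_n}(q_j^n-q_a^n)\big).
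$$

Proposition 2 applies on $I_p$ with $V_n=M_pG_{\varepsilon_n}$. Indeed, (a) follows from the lower bound on distances and the bound on the action, and (b) follows from uniform convergence. Let $Q^p_n$ be the corresponding form, with $K$ to be chosen.

Given $\phi_p\in H_0^1(I_p,\mathbb R^d)$, displace body $i$ by $(m_j/M_p)\phi_p$ and body $j$ by $-(m_i/M_p)\phi_p$. Summing over $p\in P$ gives a variation $\xi\in H_0^1([T_1,T_2],\mathcal X)$. Distinct binary collisions at the same time involve disjoint pairs. Hence $\xi_i-\xi_j=\phi_p$ on $I_p$, and the map $(\phi_p)_{p\in P}\mapsto\xi$ is injective. We have

$$
d^2\mathcal A^{\varepsilon_n}(q^n)[\xi,\xi]=\int\Big(\sum_a m_a|\dot\xi_a|^2+\sum_{a<b}m_am_b\,D^2G_{\varepsilon_n}(q^n_a-q^n_b)[\xi_a-\xi_b,\xi_a-\xi_b]\Big)dt .
$$

The kinetic term equals $\sum_p\mu_p|\dot\phi_p|^2$. On $I_p$, the pair of $p$ contributes $\mu_pD^2V_n(x_n)[\phi_p,\phi_p]$.

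In each remaining term, at each time, either neither body is displaced or their distance is bounded below. So these terms total at most $C\sum_p|\phi_p|^2$, whatever collisions occur among the undisplaced bodies. Thus, for some $K$ independent of $n$,

$$
d^2\mathcal A^{\varepsilon_n}(q^n)[\xi,\xi]\le\sum_{p\in P}\mu_p\,Q_n^p(\phi_p). \tag{8}
$$

By Proposition 2, $\operatorname{ind}q^n\ge(d-2)\,i(\alpha)\,|P|$ for all large $n$. The admissible sequence and the finite set $P$ were arbitrary, so Theorem 1 follows. ∎

## 4. Complements

### Other regularizations

Proposition 2 assumes only (1) about the potential. So the lower bound on $\operatorname{ind}q^n$ holds, with the same proof, for collision-free critical points with pair potentials $|x|^{-\alpha}+\varepsilon_n|x|^{-\gamma}$, where $\gamma>\alpha$ and $0\le\varepsilon_n\to0$. This includes bounded-action limits of classical solutions of the unperturbed problem.

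### The additive bound

Let $F$ be a finite-dimensional space of smooth variations, compactly supported in the collision-free times of $q$ in $(T_1,T_2)$. Suppose that the second variation of $\mathcal A^0$ at $q$ is negative definite on $F$.

By uniform convergence on the supports, $d^2\mathcal A^{\varepsilon_n}(q^n)$ is also negative definite on $F$ for large $n$. Choosing the intervals $I_p$ disjoint from these supports gives

$$
\dim F+(d-2)\,i(\alpha)\,\mathcal B(q)\le m^-(q).
$$

For $\alpha=1$ this is [HPW, Theorem C].

### The direction of a Newtonian collision

The case $d=3$, $m^-(q)=1$ of the next statement is [Y, Theorem 1.3].

**Theorem 3.** *Let $\alpha=1$, and let $q$ be a weak critical point with $m^-(q)<2(d-2)$. Suppose that bodies $i,j$ have a binary collision at $t_0$, and put $\bar x=q_i-q_j$. Then $\bar x\neq0$ in a punctured neighbourhood of $t_0$, and $\bar\omega=\bar x/|\bar x|$ has a two-sided limit at $t_0$.*

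**Proof.** Choose an admissible sequence with $\operatorname{ind}q^n<2(d-2)$ for all $n$. Take $I=I_p$ as in Section 3 and use the notation of Section 2, with $W=M(r^{-1}+\varepsilon r^{-2})$.

Since $h$ and $f$ are bounded, we may shrink $I$, keeping its endpoints collision-free, so that for large $n$

$$
\frac d{dt}(r\dot r)=\frac Mr+2h+\langle f,x\rangle\ge\frac M{2r}\quad\text{on }I. \tag{9}
$$

Then $r^2$ is convex, and so is its limit $|\bar x|^2$. The zero set of $\bar x$ in $I$ is therefore an interval of measure zero, so it is $\{t_0\}$.

We claim that $\varepsilon/\delta\to0$. Otherwise $\varepsilon\ge\lambda\delta$ along a subsequence, for some $\lambda>0$. The equalities in (4) then give

$$
\Big(\frac{r'}r\Big)^2=(1+o(1))\frac{r+\varepsilon}{\delta+\varepsilon}-1\le\frac{c^2r/\delta-1}{1+\lambda}
$$

for suitable $c>1$ tending to $1$. So (5) holds with $|\theta|/(2\sqrt{1+\lambda})$ in place of $\beta|\theta|$. Steps 2–4 now work with $k=2$ and $\pi<\ell<\pi\sqrt{1+\lambda}$. By (8), $\operatorname{ind}q^n\ge2(d-2)$ for large $n$ in the subsequence. This contradiction proves the claim.

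It follows that $|\dot x|\le Cr^{-1/2}$ on $I$, and $L_0\le C\sqrt\delta$. By (9), $r$ increases as $t$ moves away from $\tau$ in either direction. Since $\|\dot\Lambda\|\le Cr$, we get $L\le C(\sqrt\delta+r)$ on $I$.

Multiplying (9) by $2r\dot r$ and integrating from $\tau$ gives $(r\dot r)^2\ge M(r-\delta)$. Hence

$$
\int_I|\dot\omega|\,dt=\int_I\frac L{r^2}\,dt\le C\sqrt\delta\int_\delta^\infty\frac{dr}{r\sqrt{r-\delta}}+C\int_I\frac{dt}r\le C .
$$

Here the integral in $r$ equals $\pi/\sqrt\delta$, and the last integral is bounded by (a).

Now consider the Runge–Lenz vector $R=\Lambda\dot x-M\omega$. Since $\Lambda\omega=-r^2\dot\omega$,

$$
\dot R=\frac{2M\varepsilon}r\,\dot\omega+(x\wedge f)\dot x+\Lambda f .
$$

The last two terms are bounded, so $|R(t)-R(s)|\le C\varepsilon/\delta+C|t-s|$. Also $|\Lambda\dot x|\le C(\sqrt{\delta/r}+\sqrt r)$. Fix $s,t\in I\setminus\{t_0\}$ and let $n\to\infty$. We obtain

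$$
|\bar\omega(t)-\bar\omega(s)|\le C\big(|\bar x(t)|^{1/2}+|\bar x(s)|^{1/2}+|t-s|\big).
$$

The right side tends to $0$ as $s,t\to t_0$, from either side. Cauchy's criterion gives the limit. ∎
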